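\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bZ}{\bar Z}
\newcommand{\bW}{\bar W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\title[Intermediate disorder in a half-space: the exact conditions]
{Necessary and sufficient conditions for the intermediate disorder limit of half-space directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

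\begin{document}

\begin{abstract}
We determine exactly when the point-to-point partition function of the half-space directed polymer, at inverse temperature $\beta n^{-1/4}$, converges locally uniformly in the open quadrant to the stochastic heat equation with Robin boundary condition. The bulk environment must satisfy $\Pro(|\omega|>t)=o(t^{-6})$. The boundary weights, on which no moment assumption is made, must satisfy one condition on a truncated mean and one on a truncated, logarithmically weighted variance. For bounded weights the latter says that the variance is $o(1/\log n)$. We also identify the limit for a natural family of weights with variance of order $1/\log n$.
\end{abstract}

\maketitle

\section{Introduction}

A directed polymer is a random walk whose law is tilted by a random potential. In dimension $1+1$ the model is a standard test case for KPZ universality; see \cite{Com}. Alberts, Khanin and Quastel \cite{AKQ} showed that at inverse temperature $\beta n^{-1/4}$ its partition function converges to the solution of the stochastic heat equation (SHE). For the one-point distribution, Dey and Zygouras \cite{DZ} reduced their hypothesis of exponential moments to six moments. The underlying invariance principle was put in general form by Caravenna, Sun and Zygouras \cite{CSZ1}.

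In a half-space the polymer also collects a weight $X_i$ at each visit to the wall. Wu \cite[Theorem 2.2]{Wu} obtained the SHE with Robin boundary condition as the limit when the bulk has exponential moments and
\begin{equation}\label{wu}
\E X=1-\mu/\sqrt n,\qquad \E|X-\E X|^3\le Kn^{-\eps},
\end{equation}
and remarked that the third moment condition should not be optimal. Parekh \cite{Par1} treated the Dirichlet case. The most general result known to us is that of Barraquand and Corwin \cite{BC}, who allow general initial data and let both endpoints vary. Under moment hypotheses they prove convergence as a process for deterministic boundary weights, and convergence of finite-dimensional distributions for random ones. They mention convergence as a process in the random case as a possible improvement.

Our {\bf main Theorem~\ref{main}} gives conditions on the two environments that are necessary and sufficient for convergence as a process, in the setting of \cite{Wu}. The boundary weights may be an arbitrary triangular array, i.i.d.\ for each $n$. Neither their mean nor their variance is assumed finite. The polynomial rate in \eqref{wu} is replaced by a logarithmic one. Moreover, no retuning of the mean can compensate for stronger boundary disorder.

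The logarithm comes from the disordered pinning model, for which the return times of simple random walk are the marginal case \cite{GLT}. Without bulk disorder, and for weights with exponential moments, the regime $\Var X\asymp1/\log n$ was analysed in \cite{CSZ2} and its critical window in \cite{WY}. In Section~\ref{application} we combine \cite{CSZ2} with our estimates to find the half-space limit in this regime. Our proofs also draw on the truncation of the bulk in \cite{DZ}, on the size-biasing point of view on weak disorder \cite{Bir}, and on the work \cite{LS} on heavy-tailed pinning models.

\subsection*{Outline}
The model and Theorem~\ref{main} are stated in Section~\ref{formulation}, and Section~\ref{heuristics} explains the ideas. Section~\ref{estimates} lists estimates on the kernels and the bulk, which are proved in the appendix. Section~\ref{boundary} bounds the effect of the boundary disorder from above and from below. Theorem~\ref{main} is proved in Section~\ref{proof}, and Section~\ref{application} treats the threshold.

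\section{Definitions of the model and main results}\label{formulation}

\subsection{Half-space polymers}
Let $\Pro_R^{k,x}$ be the law of the absolute value $S$ of a simple random walk, started from $x\ge0$ at time $k$. A \emph{lattice point} is a pair of non-negative integers of equal parity. The bulk environment $\omega(i,x)$ is i.i.d.\ with mean zero and variance one, and its law does not depend on $n$. The boundary weights $X_i\in[0,\infty)$ are i.i.d.\ and independent of $\omega$. Their law depends on $n$ in an arbitrary way, and $X$ denotes a generic copy.

Fix $\beta>0$ and put
\[
\bar\omega=\omega\one\{|\omega|\le n^{1/4}\},\qquad
\lambda_n=\log\E e^{\beta n^{-1/4}\bar\omega},\qquad
W(i,x)=e^{\beta n^{-1/4}\omega(i,x)-\lambda_n}.
\]
If $\E e^{\beta_0|\omega|}<\infty$ for some $\beta_0>0$, then $\lambda_n$ differs by $o(1/n)$ from the usual normalization $\log\E e^{\beta n^{-1/4}\omega}$. With $\tau=\{i\in[k,m):S_i=0\}$, the point-to-point partition function is
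\[
Z^X(k,x;m,y)=\E_R^{k,x}\Big[\prod_{i=k}^{m-1}W(i,S_i)\prod_{i\in\tau}X_i\,;\ S_m=y\Big],
\qquad Z^X(m,y)=Z^X(0,0;m,y).
\]
We write $Z^\gamma$ when $X\equiv\gamma$ is constant. At lattice points set
\[
\cZ_n(m/n,y/\sqrt n)=\tfrac12\sqrt n\,Z^X(m,y),
\]
and extend $\cZ_n$ by linear interpolation on a fixed periodic triangulation. The reversible measure of the walk is $\kappa(0)=1/2$ and $\kappa(y)=1$ for $y\ge1$.

\subsection{Stochastic heat equation with Robin boundary condition}
For $\mu\in\R$, the heat kernel on the half-line with boundary condition $\partial_x\rho=\mu\rho$ is
\begin{equation}\label{robin}
\rho_\mu(t,x,y)=\frac{e^{-(x-y)^2/2t}-e^{-(x+y)^2/2t}}{\sqrt{2\pi t}}
+\frac{2}{\sqrt{2\pi t^3}}\int_0^\infty(x+y+s)e^{-\mu s-(x+y+s)^2/2t}\,ds .
\end{equation}
Given a space-time white noise $\xi$, let
\begin{equation}\label{chaos}
z(s,u;t,x)=\sum_{k\ge0}(\sqrt2\beta)^k\int_{s<t_1<\dots<t_k<t}\int_{\R_{\ge0}^k}
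\prod_{j=0}^k\rho_\mu(t_{j+1}-t_j,x_j,x_{j+1})\,\xi^{\otimes k}(d\mathbf t,d\mathbf x),
\end{equation}
where $(t_0,x_0)=(s,u)$ and $(t_{k+1},x_{k+1})=(t,x)$. Then $z(t,x)=z(0,0;t,x)$ is the mild solution of $\partial_tz=\frac12\partial_x^2z+\sqrt2\beta z\xi$ with Robin parameter $\mu$ and initial data $\delta_0$. We take its continuous version; see \cite{CS,Par2}.

\begin{thm}\label{main}
Fix $\beta>0$ and $\mu\in\R$, and write $\hat X=X\wedge\sqrt n$. Then $\cZ_n$ converges in distribution to $z$, for the topology of locally uniform convergence on $(0,\infty)^2$, if and only if
\begin{align}
&\lim_{t\to\infty}t^6\,\Pro(|\omega|>t)=0,\tag{B}\label{B}\\
&\lim_{n\to\infty}\sqrt n\,\big(1-\E\hat X\big)=\mu,\tag{W1}\label{W1}\\
&\lim_{n\to\infty}\E\Big[(\hat X-1)^2\log\frac{en}{(1\vee\hat X)^2}\Big]=0.\tag{W2}\label{W2}
\end{align}
In that case the finite-dimensional distributions converge up to the wall. That is, for finitely many sequences of lattice points with $(m/n,y/\sqrt n)\to(t,x)$, $t>0$, $x\ge0$, the variables $\frac{\sqrt n}{2\kappa(y)}Z^X(m,y)$ converge jointly to the corresponding $z(t,x)$.
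\end{thm}

\begin{rk}
Suppose that $\sqrt n(1-\E X)\to\mu$. Then \eqref{W1} and \eqref{W2} hold if $\Var X=o(1/\log n)$, and in particular under \eqref{wu}. For uniformly bounded weights this rate is also necessary. The conditions hold as well if $\E|X-1|^q=o(n^{q/2-1})$ for some $q\in[1,2)$, so the variance may be infinite. These claims follow from \eqref{psi} and \eqref{psisize} below.
\end{rk}

\begin{rk}
Uniformity cannot in general be extended to $x=0$, even under \eqref{wu}. Indeed,
\[
Z^X(m+1,1)=X_mW(m,0)Z^X(m,0)+\tfrac12W(m,2)Z^X(m,2).
\]
Uniform convergence of $\frac{\sqrt n}{2\kappa}Z^X$ up to the wall would therefore force, with non-vanishing probability, $|X_m-1|<1/4$ at all even times of some macroscopic interval. This is impossible if $X/\E X$ equals $1/2$ and $3/2$ with probability $n^{-1/2}$ each, and $1$ otherwise. We do not characterize the environments for which uniformity at the wall does hold.
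\end{rk}

\section{Heuristics and ideas of proof}\label{heuristics}

At an even time $i$ the walk is at the wall with probability of order $i^{-1/2}$. To first order, the boundary therefore changes the normalized partition function by a sum like $\sum_{i\le n}(X_i-1)/\sqrt i$. Conditions \eqref{W1} and \eqref{W2} are essentially the classical criterion for such a sum to concentrate at a constant. The content of Theorem~\ref{main} is that the higher order terms do not alter this answer. There are three obstacles.

First, the second moment may blow up under \eqref{W2}, even after truncation at $\sqrt n$, because large weights can occur close together. We discard the paths that collect two weights above $a$ within time $a^4/n$ of each other. The second moment of what remains is summed by inserting the contact points in decreasing order of weight.

Second, no high moments are available for tightness. Away from the wall, however, the partition function is a positive combination of partition functions of a polymer killed at the wall. The coefficients need only a first moment bound.

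Third, in the converse direction there is no uniform integrability to start from. We consider the first time scale $N$ at which the boundary weights differ noticeably from $1$. If $N\ll n$, the assumed convergence yields two one-sided inequalities at scale $N$. One excludes an attractive wall, the other excludes a repulsive wall, and together they leave no room for fluctuations. So $N$ is of order $n$, where strict concavity of the square root finishes the argument.

\section{Estimates on the transition kernel and the bulk environment}\label{estimates}

In this section and the next we assume \eqref{B}. We fix $A,T\ge1$, take $n$ large, and let $N$ be an integer with $1\le N\le Tn$. The constants $c,C>0$ depend only on $A,T,\beta$ and the law of $\omega$. Put
\[
p_\gamma(m;x,y)=\E_R^{0,x}[\gamma^{|\tau|};S_m=y],\qquad \g_m(u)=m^{-1/2}e^{-u^2/(C_0m)},
\]
where $C_0$ is a large universal constant. Thus $p_1$ is the reflecting kernel and $p_0$ is the killed kernel.

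\begin{lem}\label{kernel}
Let $0\le\gamma\le1+A/\sqrt N$ and $1\le m\le N$.
\begin{enumerate}
\item[(i)] $p_\gamma(m;x,y)\le C\g_m(x-y)$.
\item[(ii)] If $N\to\infty$, $\sqrt N(1-\gamma)\to\alpha$ and $(m/N,x/\sqrt N,y/\sqrt N)\to(t,u,v)$, with $t>0$ and $m+x+y$ even, then $\frac{\sqrt N}{2\kappa(y)}p_\gamma(m;x,y)\to\rho_\alpha(t,u,v)$.
\item[(iii)] If $\gamma\ge\max(1/2,1-A/\sqrt N)$, then $p_\gamma(m;0,y)\ge c/\sqrt m$ for lattice points with $y\le m\wedge2\sqrt m$.
\item[(iv)] Let $y,y'\ge1$, let $k+y+k'+y'$ be even, and let $|k-k'|^{1/2}+|y-y'|\le d$. Then
\[
|p_0(k;v,y)-p_0(k';v,y')|\le Cd^{1/4}\big(k^{-1/8}\g_k(v-y)+k'^{-1/8}\g_{k'}(v-y')\big),
\]
where terms with a non-positive time argument are read as zero.
\end{enumerate}
\end{lem}

Let $\bW=e^{\beta n^{-1/4}\bar\omega-\lambda_n}$ and $\zeta=\bW-1$. We write $\bZ$ for partition functions in which $\bW$ replaces $W$.

\begin{lem}\label{moments}
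Let $0\le\gamma\le1+A/\sqrt N$ and $1\le m\le N$. Then
\[
\|\bZ^\gamma(0,x;m,y)\|_{16}\le C\g_m(x-y),\qquad
\Var\bZ^\gamma(0,x;m,y)\le C\sqrt{m/n}\;\g_m(x-y)^2 .
\]
The variance bound also holds for $\E_R^{0,x}[\varphi\prod_{i<\sigma}\bW(i,S_i);S_m=y]$, where $|\varphi|\le1$ and $\sigma\le m$ are any functions of the path.
\end{lem}

\begin{lem}\label{fdd}
Let $\sqrt n(1-\gamma)\to\mu$. Take finitely many sequences of pairs of lattice points such that $(k/n,x/\sqrt n,m/n,y/\sqrt n)\to(s,u,t,v)$ with $s<t$. Then the variables $\frac{\sqrt n}{2\kappa(y)}\bZ^\gamma(k,x;m,y)$ converge jointly in distribution to the corresponding $z(s,u;t,v)$.
\end{lem}

Let $\mathcal K$ be the set of lattice points with $m\le Tn$ and $\sqrt n/T\le y\le T\sqrt n$. For a function $f$ on $\mathcal K$, let $\osc_\delta f$ be its largest increment between points with $|m-m'|^{1/2}+|y-y'|\le\delta\sqrt n$.

\begin{lem}\label{tight}
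Suppose that $\E X\le1+A/\sqrt n$. Let $(k,x)$ be a lattice point with $x=0$ or $x\ge(T+1)\sqrt n$, and let $f=\sqrt n\,\bZ^X(k,x;\cdot,\cdot)$, set to zero at times up to $k$. Then, uniformly in $(k,x)$,
\[
\E\max_{\mathcal K}f\le C,\qquad \E\osc_\delta f\le C\delta^{1/16}+o(1).
\]
\end{lem}

\begin{lem}\label{untruncate}
\begin{enumerate}
\item[(i)] If $\E X\le1+A/\sqrt N$, $x,y\le A\sqrt N$ and $N/A\le m\le N$, then $\sqrt N(Z^X-\bZ^X)(0,x;m,y)\to0$ in probability.
\item[(ii)] If $\E X\le1+A/\sqrt n$, then $\sqrt n\max_{\mathcal K}|Z^X-\bZ^X|\to0$ in probability.
\item[(iii)] The weights $W'=W\one\{|\omega|\le n^{1/4}\}$ satisfy $W'\le W\wedge\bW$. Replacing $\bW$ by $W'$ in a non-negative sum over paths of length at most $Tn$ multiplies its mean by $1-o(1)$.
\end{enumerate}
\end{lem}

\section{Estimates on the boundary environment}\label{boundary}

Define
\begin{equation}\label{psi}
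\psi_N(u)=\sum_{i=1}^N\min\Big(\frac{u^2}{i},\frac{|u|}{\sqrt i}\Big).
\end{equation}
Splitting the sum at $i=u^2$ shows that
\begin{equation}\label{psisize}
\psi_N(u)\asymp u^2\log\frac{eN}{1\vee u^2}\quad(|u|\le\sqrt N),\qquad
\psi_N(u)\asymp|u|\sqrt N\quad(|u|\ge\sqrt N).
\end{equation}
We also have $\psi_N(u+v)\le4\psi_N(u)+4\psi_N(v)$, and $\psi_N\le\psi_{N'}\le(N'/N)\psi_N$ for $N\le N'$. Throughout this section
\[
X=\gamma Y,\qquad \E Y=1,\qquad 0<\gamma\le1+A/\sqrt N,\qquad \Psi=\E\psi_N(Y-1).
\]

\begin{prop}\label{upper}
Evaluate partition functions at $(0,x;N,y)$, and write $\g=\g_N(x-y)$.
\begin{enumerate}
\item[(i)] $\E|\bZ^X-\bZ^\gamma|\le C\Psi^{1/4}\g$.
\item[(ii)] There is $\delta_0>0$ such that, if $Y\le2\sqrt N$ and $\Psi\le\delta\le\delta_0$, then every event $\mathcal E$ satisfies
\[
\E[\bZ^X;\mathcal E]\le C\big(\delta^5+\Pro(\mathcal E)^{1/2}\big)\g .
\]
\end{enumerate}
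\end{prop}

\begin{proof}
Since $\E\bZ^X=\E\bZ^\gamma\le C\g$, we may assume that $\Psi$ is small. For $J=\{i_1<\dots<i_k\}\subset[0,N)$ put $i_0=-1$, $i_{k+1}=N$ and
\[
w(J)=\sqrt{N+1}\,\prod_{l=0}^k(i_{l+1}-i_l)^{-1/2}.
\]
Then $w(\emptyset)=1$, and for $i\notin J$,
\begin{equation}\label{insert}
w(J\cup\{i\})^2\le\frac{2\,w(J)^2}{\dist(i,J\cup\{-1,N\})}.
\end{equation}
Let $\bZ^\gamma[J]$ be the contribution to $\bZ^\gamma$ of the paths with $J\subset\tau$. It is a product of $|J|+1$ independent partition functions. Lemma~\ref{moments} and $x^2+y^2\ge(x-y)^2$ give
\begin{equation}\label{pinned}
\|\bZ^\gamma[J]\|_2\le C^{|J|+1}w(J)\,\g .
\end{equation}

Fix $\eta\in(0,1]$ and let $r(a)=\eta^2a^4/N$. Call a set $I\subset[0,N)$ \emph{good} if the following two conditions hold.
\begin{itemize}
\item $Y_i\le2\sqrt N$ for all $i\in I$.
\item Each $i\in I$ with $Y_i>2$ is at distance at least $r(Y_i)$ from $-1$, from $N$, and from every other $j\in I$ with $Y_j\ge Y_i$.
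\end{itemize}
Subsets of good sets are good. Let $\hat Z$ be the contribution to $\bZ^X$ of the paths for which $\tau$ is good.

\smallskip
Step 1: the discarded mass. We have $\sum_jw(\{j\})\le C\sqrt N$. If $|J|\le1$, then by \eqref{insert} the sum of $w(J\cup\{i\})/w(J)$ over the $i$ within distance $r$ of $J\cup\{-1,N\}$ is at most $C\sqrt r$. A union bound and \eqref{pinned} thus bound $\E[\bZ^X-\hat Z]$ by
\[
C\g\Big(\sqrt N\,\E[Y;Y>2\sqrt N]+\frac{\eta}{\sqrt N}\E[Y^3;2<Y\le2\sqrt N]
+\eta\,\E[Y_1^3Y_2;2<Y_1\le Y_2\le2\sqrt N]\Big).
\]
Now $Y_1^3Y_2\le Y_1^2Y_2^2$ in the last term, and $\E[Y^2;2<Y\le2\sqrt N]\le C\Psi$ by \eqref{psisize}. Hence
\begin{equation}\label{first}
\E[\bZ^X-\hat Z]\le C\g\big(\eta\Psi+\sqrt N\,\E[Y;Y>2\sqrt N]\big)\le C\Psi\g .
\end{equation}

\smallskip
Step 2: the second moment. Expand $\hat Z^2$ as a sum over two paths, and keep only the requirement that $I=\tau\cap\tau'$ be good. Averaging over $Y$ leaves the factor $\E[\prod_{i\in I}Y_i^2;\,I\text{ good}]$. Indices with $Y_i\le2$ play no part in goodness. Moreover
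\[
\E[Y^2;Y\le2]\le1+s,\qquad s:=\E[(Y-1)^2;Y\le2],
\]
because $\E[2Y-1;Y\le2]\le\E[2Y-1]=1$. Introduce the measure
\[
\mathfrak m(da)=s\,\delta_1(da)+a^2\one\{2<a\le2\sqrt N\}\,\Pro(Y\in da).
\]
The factor above is then at most $\sum_{J\subset I}\Phi(J)$, where $\Phi(J)$ is the $\mathfrak m^{\otimes J}$-measure of the set of marks $(a_i)_{i\in J}$ that make $J$ good. By \eqref{pinned},
\[
\E\hat Z^2\le\sum_J\Phi(J)\,\E\bZ^\gamma[J]^2
\le\E(\bZ^\gamma)^2+\g^2\sum_{k\ge1}\frac{C^k}{k!}\int\mathfrak m^{\otimes k}(d\mathbf a)\sum_{i_1,\dots,i_k}w(\{i_1,\dots,i_k\})^2 ,
\]
where the last sum runs over distinct positions that are good for the marks $\mathbf a$.

Fix the marks, relabel them so that $a_1\ge\dots\ge a_k$, and insert the points in this order. The point $i_l$ is at distance at least $1\vee r(a_l)$ from $\{-1,N,i_1,\dots,i_{l-1}\}$. This is also true when $a_l=1$, since $r(1)\le1$. By \eqref{insert}, summing over $i_l$ costs a factor of at most
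\[
\sum_{1\vee r(a_l)\le d\le N}\frac{4(l+1)}{d}\le C\,l\,\log\frac e\eta\,\log\frac{2e\sqrt N}{a_l}.
\]
The product of the factors $l$ cancels $k!$. By \eqref{psisize}, $\int\log(2e\sqrt N/a)\,\mathfrak m(da)\le C\Psi$. The series is therefore geometric, and
\begin{equation}\label{second}
\E\hat Z^2\le\E(\bZ^\gamma)^2+C\Psi\log(e/\eta)\,\g^2\qquad\text{whenever }\Psi\log(e/\eta)\le c .
\end{equation}

\smallskip
Step 3. For (ii), take $\eta=\delta^4$ and use $\E[\bZ^X;\mathcal E]\le\E[\bZ^X-\hat Z]+\|\hat Z\|_2\Pro(\mathcal E)^{1/2}$. For (i), take $\eta=1$ and let $\Delta=\bZ^\gamma-\E[\hat Z\mid\omega]$, so that $0\le\Delta\le\bZ^\gamma$. Then
\[
\E(\hat Z-\bZ^\gamma)^2=\E\hat Z^2-\E(\bZ^\gamma)^2+2\E[\bZ^\gamma\Delta]
\le C\Psi\g^2+2\|\bZ^\gamma\|_3^{3/2}(\E\Delta)^{1/2}\le C\Psi^{1/2}\g^2 .
\]
Together with \eqref{first}, this proves (i).
\end{proof}

\begin{prop}\label{lower}
Let $N\ge4$ be even, and suppose also that $\gamma\ge\max(1/2,1-A/\sqrt N)$. Let $U$ be either $\sum_y\bZ^X(N,y)$, or $\sqrt N\bZ^X(N,y)$ for some even $y\le\sqrt N$. Then
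\[
\E\big|\E[U\mid X]-\E U\big|\ge c\,(1\wedge\Psi).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{kernel}, $\E U\asymp1$. The variable $\E[U\mid X]$ is affine in each $Y_i$. Replacing every $Y_i$ by $1+\theta(Y_i-1)$, with $\theta\in[0,1]$, turns it into an average of its conditional expectations. This does not increase the left-hand side, so we may assume that $\Psi$ is below a small constant.

Let $\mathcal M_i=\E[U\mid Y_1,\dots,Y_i]/\E U$. We may assume that $\E|\mathcal M_i-1|\le1/8$ for all $i$, as otherwise we are done. For even $i\in[2,N/2]$ the Markov property gives
\[
\mathcal M_i-\mathcal M_{i-1}=(Y_i-1)\,\pi_iB_i,\qquad
B_i=\frac{\E[\bZ^X(i,0)\mid Y_1,\dots,Y_{i-1}]}{p_\gamma(i;0,0)} .
\]
Here $\pi_i$ is the fraction of $\E U$ carried by the paths with $S_i=0$. Lemma~\ref{kernel} gives $\pi_i\ge c/\sqrt i$, and Proposition~\ref{upper} at scale $i$ gives $\E|B_i-1|\le C\Psi^{1/4}\le1/8$. So the event $\{|\mathcal M_{i-1}-1|\le1/2,\ B_i\ge1/2\}$ has probability at least $1/2$, and it is independent of $Y_i$. For $a>0$ and $u\ge-a$,
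\[
\sqrt{a+u}\le\sqrt a+\frac u{2\sqrt a}-c\min(u^2,|u|)\one\{1/2\le a\le2\}.
\]
It follows that
\[
\E\sqrt{\mathcal M_{i-1}}-\E\sqrt{\mathcal M_i}\ge c\,\E\min\Big(\frac{(Y-1)^2}i,\frac{|Y-1|}{\sqrt i}\Big).
\]
Summing over even $i\le N/2$, we get $c\Psi\le1-\E\sqrt{\mathcal M_{N/2}}\le\E|\mathcal M_{N/2}-1|$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

For $N\ge4$ put
\[
X^{[N]}=X\wedge\sqrt N,\qquad \mu_N=\sqrt N(1-\E X^{[N]}),\qquad V_N=\E\psi_N(X^{[N]}-1),
\]
and let $\Psi_N=\E\psi_N(X^{[N]}/\E X^{[N]}-1)$. All of these depend on $n$. By \eqref{psisize}, conditions \eqref{W1} and \eqref{W2} say that $\mu_n\to\mu$ and $V_n\to0$. We also have
\begin{equation}\label{compare}
N\Pro(X>\sqrt N)\le CV_N,\qquad \Psi_N\le CV_N+o(1),\qquad V_N\le C\Psi_N+o(1),
\end{equation}
the last two provided that $N\to\infty$ with $\mu_N$ bounded.

\subsection{Sufficiency}
Assume \eqref{B}, \eqref{W1} and \eqref{W2}. By \eqref{compare}, with probability tending to one no boundary weight exceeds $\sqrt n$ up to time $Tn$. We may therefore replace $X$ by $X^{[n]}$. Let $\gamma$ be its mean. Since $\Psi_n\to0$, Proposition~\ref{upper}(i) gives
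\[
\sqrt n\,\E|\bZ^X(m,y)-\bZ^\gamma(m,y)|\to0
\]
uniformly in $y\ge0$ and $n/T\le m\le Tn$. Lemma~\ref{fdd} then yields the finite-dimensional limits of $\bZ^X$, including at the wall, and Lemma~\ref{tight} yields tightness. Lemma~\ref{untruncate} transfers both to $Z^X$.

\subsection{Necessity of the bulk condition}
From now on we assume that $\cZ_n$ converges to $z$. Since $z$ is continuous and $\E z>0$, there is a compact rectangle in $(0,\infty)^2$ on which $\min z>0$ with some probability $p_*>0$. For $y\ge2$,
\[
2Z^X(m+1,y)=W(m,y-1)Z^X(m,y-1)+W(m,y+1)Z^X(m,y+1).
\]
Fix $\eps>0$ and let $\eps'=(1-e^{-\beta\eps})/4$. By locally uniform convergence, the inequality
\[
|W(m,y-1)+W(m,y+1)-2|\le\eps'
\]
holds throughout the rectangle with probability at least $p_*-o(1)$. The rectangle contains at least $cn^{3/2}$ disjoint pairs of such sites. As $\lambda_n\to0$, for large $n$ each pair violates the inequality, independently, with probability at least $\frac12\Pro(|\omega|>\eps n^{1/4})$. Hence
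\[
\limsup_n n^{3/2}\Pro(|\omega|>\eps n^{1/4})\le C,
\]
with $C$ independent of $\eps$. This says that $\limsup_tt^6\Pro(|\omega|>t)\le C\eps^6$, and \eqref{B} follows.

\subsection{Necessity of the boundary conditions}
We first draw consequences of the convergence at time scales $o(n)$. The next lemma and its proof also apply along subsequences.

\begin{lem}\label{onesided}
We have $X\to1$ in probability. Moreover, let $N\to\infty$ be even with $N=o(n)$, and let $\eps>0$.
\begin{enumerate}
\item[(i)] If $\mu_N$ is bounded, then $\Pro\big(\sum_y\bZ^{X^{[N]}}(N,y)>1+\eps\big)\to0$.
\item[(ii)] If $\ell=O(\sqrt N)$ is even, then $\Pro\big(Z^X(0,\ell;N,0)>(1+\eps)Z^X(0,0;N,0)\big)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{chaos}, $\sqrt s\,z(st,\sqrt sx)\to\rho_0(t,0,x)$ in $L^2$ as $s\to0$, locally uniformly in $(t,x)$. A diagonal argument gives an even $M$, with $N\ll M\ll n$, such that
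\begin{equation}\label{meso}
\sqrt M\,\big(Z^X(m,y)-p_1(m;0,y)\big)\to0\quad\text{in probability},
\end{equation}
uniformly for $(m/M,y/\sqrt M)$ in compact subsets of $(0,\infty)^2$. Let $y_*=2\lceil\sqrt M/2\rceil$. For lattice points $(j,v)$ with $j<3M$ put
\[
H(j,v)=\sqrt M\,Z^X(j,v;3M,y_*),\qquad h(j,v)=\sqrt M\,p_1(3M-j;v,y_*).
\]
Let $\mathcal D$ be the set of such points with $j\le2M$ or $v\le\sqrt M/2$. On $\mathcal D$ we have $\sqrt M\g_{3M-j}(v-y_*)\le C$, so $h$ is bounded there. By translation invariance and \eqref{meso}, $H(j,0)-h(j,0)\to0$ in probability, uniformly for $j\le(3-\eta)M$, for each $\eta>0$. For larger $j$, $h(j,0)$ is small when $\eta$ is small. Hence
\begin{equation}\label{wall}
\max_j\E\big(h(j,0)-H(j,0)\big)^+\to0 .
\end{equation}

Step 1: a lower bound on $H$. Let $\ell\le\sqrt M/2$, and let $(j,v)\in\mathcal D$ with $v\ge\ell$. Decompose the paths at their first visit to $\ell$. No boundary weight is collected before that time. If we use the weights $W'$ until then, we get
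\begin{equation}\label{passage}
H(j,v)\ge H^*+\sum_iF_i\,H(i,\ell).
\end{equation}
Here $F_i$ is the weight of the paths that first reach $\ell$ at time $i$, and $H^*$ is the contribution of the paths that avoid $\ell$. Note that $F_i$ is independent of $H(i,\ell)$. Let $f_i$ be the corresponding hitting probability for the walk. Since $M\ll n$, Lemmas~\ref{moments} and~\ref{untruncate}(iii) give, uniformly,
\begin{equation}\label{nobulk}
\E F_i=(1-o(1))f_i,\qquad \Big\|\sum_iF_i\Big\|_2\le C,\qquad
\E\Big|H^*+\sum_iF_ih(i,\ell)-h(j,v)\Big|\to0 .
\end{equation}
Taking $\ell=0$ and using \eqref{wall}, we obtain
\begin{equation}\label{low}
\max_{\mathcal D}\E(h-H)^+\to0 .
\end{equation}

Step 2: an upper bound on $H$. Let $\ell\le\sqrt M/2$ and $\mathcal A_i=\{H(i,\ell)>h(i,\ell)+\eps\}$. We claim that
\begin{equation}\label{up}
\min\{\Pro(\mathcal A_i):\ M\le i\le2M,\ i+\ell\text{ even}\}\to0 .
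\end{equation}
For $v\in[\sqrt M,2\sqrt M]$ put $\Theta(v)=\sum_{i\le2M}F_i\one_{\mathcal A_i}$, where the $F_i$ are those of the starting point $(M,v)$. For other $v$ put $\Theta(v)=0$. By \eqref{passage}--\eqref{low},
\[
H(M,v)\ge h(M,v)+\eps\Theta(v)-e(v),\qquad\max_v\E|e(v)|\to0,
\]
where $\Theta(v)$ and $e(v)$ depend only on the environment from time $M$ on. Next,
\[
H(0,0)\ge\sum_v\big(Z^X(M,v)\wedge p_1(M;0,v)\big)H(M,v),
\]
and $\sum_v\E(p_1(M;0,v)-Z^X(M,v))^+\to0$ by \eqref{meso}. By independence,
\[
H(0,0)\ge h(0,0)+\eps\bar\Theta-e,\qquad\bar\Theta=\sum_vp_1(M;0,v)\Theta(v),\qquad\E|e|\to0 .
\]
Since $H(0,0)-h(0,0)\to0$ in probability, so does $\bar\Theta$. As $\bar\Theta$ is bounded in $L^2$, we get $\E\bar\Theta\to0$. On the other hand, a walk started in $[\sqrt M,2\sqrt M]$ reaches $\ell$ within time $M$ with probability at least $c$. So $\E\bar\Theta$ is at least $c$ times the minimum in \eqref{up}, which proves the claim.

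\smallskip
Step 3. For $j\le2M$ and $\ell=o(\sqrt M)$ we have $h(j,0)\ge c$, and $h(j',\ell)-h(j,0)\to0$ whenever $(j',\ell)$ is a lattice point with $|j'-j|=o(M)$. By \eqref{low} and \eqref{up} with $\ell=1$, there are even times $j\le2M$, depending on $n$, such that $H(j+1,1)/H(j,0)\to1$ in probability. Since $H(j,0)=X_jW(j,0)H(j+1,1)$, we conclude that $X\to1$.

For (i), let $Z'$ be the partition function with weights $W'$ and $X^{[N]}$. Then
\[
H(0,0)\ge\sum_vZ'(N,v)H(N,v),
\]
and the two factors in each term are independent. By \eqref{low}, Lemma~\ref{kernel}(i) and Lemma~\ref{untruncate}(iii), the right-hand side is at least $h(0,0)\sum_v\bZ^{X^{[N]}}(N,v)$, up to an error that vanishes in $L^1$. This proves (i).

For (ii), let $j$ be even. A path from $(j,0)$ to $(j+N,v)$ must meet any path from $(j,\ell)$ to $(j+N,0)$. Exchanging the two paths after their first meeting gives the usual crossing inequality
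\[
Z^X(j,0;j+N,v)\,Z^X(j,\ell;j+N,0)\le Z^X(j,\ell;j+N,v)\,Z^X(j,0;j+N,0).
\]
Multiply by $H(j+N,v)$ and sum over $v$:
\[
H(j,0)\,Z^X(j,\ell;j+N,0)\le H(j,\ell)\,Z^X(j,0;j+N,0).
\]
By \eqref{up}, applied with a smaller $\eps$, we can choose $j$ so that $H(j,\ell)\le(1+\eps)H(j,0)$ and $H(j,0)>0$ with probability tending to one. Translation invariance gives (ii).
\end{proof}

\begin{lem}\label{small}
Let $D_N=|\mu_N|+V_N$. For every $\delta>0$ there is $\eps>0$ such that
\[
\limsup_{n\to\infty}\ \max\{D_N:\ 4\le N\le\eps n,\ N\text{ even}\}\le\delta .
\]
\end{lem}

\begin{proof}
We may take $\delta$ small; the constants below do not depend on it. If the claim fails, then along a subsequence there is an even $N=o(n)$ with $D_N>\delta$. Take the smallest such $N$. Since $X\to1$ in probability, $N\to\infty$. The definitions and the first bound in \eqref{compare} give $D_N\le CD_{N-2}$, so
\[
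\delta<D_N\le C\delta .
\]
Pass to a further subsequence along which $\mu_N\to\alpha$ and $N\Pro(X>\sqrt N)\to b$. Let $\tilde X$ have the law of $X$ given $X\le\sqrt N$. Then $\sqrt N(1-\E\tilde X)\to\alpha+b$. Proposition~\ref{upper}(ii) applies to both $X^{[N]}$ and $\tilde X$, with $C\delta$ in place of $\delta$.

Let $G=\sum_y\bZ^{X^{[N]}}(N,y)$. Lemma~\ref{onesided}(i) and Proposition~\ref{upper}(ii), summed over $y$, give
\begin{equation}\label{Gplus}
\limsup\E(G-1)^+\le C\delta^5 .
\end{equation}
By Lemma~\ref{kernel} and \eqref{robin},
\begin{equation}\label{Gmean}
\E G\to\int_0^\infty\rho_\alpha(1,0,x)\,dx=\sqrt{2/\pi}\int_0^\infty e^{-\alpha s-s^2/2}\,ds\ \ge\ 1-\alpha\sqrt{2/\pi}.
\end{equation}
Hence $\alpha\ge-C\delta^5$.

The event that $X_i\le\sqrt N$ for all $i<N$ has probability bounded below. Conditioning on it shows that Lemma~\ref{onesided}(ii) also holds for $\tilde X$. Fix $x\in[0,1]$ and $\eta>0$, and let $\ell=2\lfloor x\sqrt N/2\rfloor$. By Lemma~\ref{untruncate}(i), with probability tending to one,
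\[
\bZ^{\tilde X}(0,\ell;N,0)\le(1+\eta)\bZ^{\tilde X}(0,0;N,0)+\eta/\sqrt N .
\]
Take expectations, using Proposition~\ref{upper}(ii) on the exceptional event. Letting $n\to\infty$ and then $\eta\to0$, we find
\[
\rho_{\alpha+b}(1,x,0)\le\rho_{\alpha+b}(1,0,0)+C\delta^5\qquad(0\le x\le1).
\]
The left-hand side has bounded second derivative in $x$, and its derivative at $x=0$ is $(\alpha+b)\rho_{\alpha+b}(1,0,0)$. If $\alpha+b>0$, choosing $x=c(\alpha+b)$ gives $(\alpha+b)^2\le C\delta^5$. Since $b\ge0$, we conclude that $|\alpha|\le C\delta^{5/2}$.

Now \eqref{Gplus} and \eqref{Gmean} give $\limsup\E|G-\E G|\le C\delta^{5/2}$. By Proposition~\ref{lower}, $\limsup\Psi_N\le C\delta^{5/2}$. Thus $\limsup D_N\le C\delta^{5/2}$, which contradicts $D_N>\delta$ when $\delta$ is small.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Fix a small $\delta$. By Lemma~\ref{small} there is $\eps\le1$, with $|\mu|\sqrt\eps\le1$, such that $N=2\lfloor\eps n/2\rfloor$ satisfies $\limsup D_N\le\delta$. Put $\gamma=\E X^{[N]}$. The constants below do not depend on $\delta$ or $\eps$.

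\smallskip
Step 1: $b:=\limsup N\Pro(X>\sqrt N)$ is zero. It is finite by \eqref{compare}, and we work along a subsequence that attains it. Take a small $\eta>0$ and $y=2\lfloor\sqrt{\eta N}/2\rfloor$. For even $j\in[(1-2\eta)N,(1-\eta)N]$, let $\mathcal B_j$ be the intersection of the four independent events
\[
Z^X(j,0)\ge\frac c{\sqrt N},\qquad W(j,0)\ge\frac12,\qquad
Z^X(j+1,1;N,y)\ge\frac c{\sqrt{\eta N}},\qquad X_j>\sqrt N .
\]
The first and third have probability bounded below, uniformly in $\eta$. For $\bZ^\gamma$ in place of $Z^X$, this follows from Lemmas~\ref{kernel}(iii) and~\ref{moments} and the Paley--Zygmund inequality. It carries over to $\bZ^{X^{[N]}}$ by Proposition~\ref{upper}(i), since $\delta$ is small. It then carries over to $Z^X$ by Lemma~\ref{untruncate}(iii) and $X\ge X^{[N]}$.

Thus $\Pro(\mathcal B_j)\ge c\,\Pro(X>\sqrt N)$, while $\Pro(\mathcal B_j\cap\mathcal B_{j'})\le\Pro(X>\sqrt N)^2$ for $j\ne j'$. On each $\mathcal B_j$ we have $\sqrt NZ^X(N,y)\ge c/\sqrt\eta$. By inclusion--exclusion and the assumed convergence,
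\[
\Pro\big(2\sqrt\eps\,z(\eps,\sqrt{\eta\eps})\ge c/\sqrt\eta\big)\ge c\eta b-C\eta^2b^2 .
\]
By Lemmas~\ref{moments} and~\ref{fdd}, the fourth moment of $\sqrt\eps\,z(\eps,x)$ is bounded uniformly in $x$. So the left-hand side is at most $C\eta^2$. Letting $\eta\to0$ gives $b=0$.

\smallskip
Step 2: $\psi:=\limsup\Psi_N$ is zero. Let $y=2\lfloor\sqrt N/2\rfloor$ and
\[
U=\sqrt N\bZ^{X^{[N]}}(N,y),\qquad U_0=\E[U\mid\omega]=\sqrt N\bZ^\gamma(N,y),\qquad
U_1=\sqrt N\bZ^{1-\mu/\sqrt n}(N,y).
\]
By Step 1 and Lemma~\ref{untruncate}(i), $U$ converges in law to $u=2\sqrt\eps z(\eps,\sqrt\eps)$. By Lemmas~\ref{fdd} and~\ref{moments}, so does $U_1$, and $\E U_1\to\E u$. Proposition~\ref{upper}(ii), applied with any parameter larger than $\psi$ to the events $\{U>K\}$ with $K$ large, gives
\begin{equation}\label{means}
\limsup|\E U-\E u|\le C\psi^5 .
\end{equation}
One of $U_0,U_1$ dominates the other pointwise, and $\E U_0=\E U$. Hence $\limsup\E|U_0-U_1|\le C\psi^5$. Since $\E\sqrt U-\E\sqrt{U_1}\to0$, we obtain
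\[
\limsup\E\frac{(\sqrt U-\sqrt{U_0})^2}{2\sqrt{U_0}}=\limsup\big(\E\sqrt{U_0}-\E\sqrt U\big)\le C\psi^{5/2}.
\]
Next, $\E|U-U_0|=2\E(U_0-U)^+\le4\E[\sqrt{U_0}\,|\sqrt U-\sqrt{U_0}|]$, and $\E U_0^{3/2}\le C$. The Cauchy--Schwarz inequality gives $\limsup\E|U-U_0|\le C\psi^{5/4}$. But Proposition~\ref{lower} gives
\[
\E|U-U_0|\ge\E\big|\E[U\mid X]-\E U\big|\ge c\Psi_N .
\]
So $\psi\le C\psi^{5/4}$. As $\psi\le C\delta$ is small, $\psi=0$.

\smallskip
Step 3. By \eqref{compare}, $V_N\to0$. By \eqref{means}, $\sqrt Np_\gamma(N;0,y)\to2\rho_{\mu\sqrt\eps}(1,0,1)$. Since $\rho_\alpha(1,0,1)$ is strictly decreasing in $\alpha$, Lemma~\ref{kernel}(ii) forces $\mu_N\to\mu\sqrt\eps$. Finally,
\[
|\mu_n-\sqrt{n/N}\,\mu_N|\le n\Pro(X>\sqrt N),\qquad V_n\le\frac nNV_N+Cn\Pro(X>\sqrt N).
\]
By Step 1, $\mu_n\to\mu$ and $V_n\to0$. These are \eqref{W1} and \eqref{W2}.
\end{proof}

\section{Application to marginal boundary disorder}\label{application}

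We now describe what happens when \eqref{W2} just fails. Let $\chi$ have mean zero, variance one and finite exponential moments near the origin. Fix $\theta>0$, let $N=2\lfloor n/\log n\rfloor+1$, and set
\[
\sigma_n^2=\frac{\theta}{\sum_{0<i<N}p_1(i;0,0)^2}\sim\frac{\pi\theta}{\log n},\qquad
Y=\frac{e^{\sigma_n\chi}}{\E e^{\sigma_n\chi}},\qquad \gamma=1-\frac\mu{\sqrt n}.
\]
For $\theta<1$, let $\Lambda$ be log-normal with $\E\Lambda=1$ and $\E\Lambda^2=1/(1-\theta)$. For $\theta\ge1$, let $\Lambda=0$. The form of $\sigma_n$ is chosen to match \cite[Theorem 2.8]{CSZ2}. That theorem states that the pinning partition function $\E_R^{0,0}\prod_{0<i<N,\,S_i=0}Y_i$ converges in distribution to $\Lambda$.

\begin{thm}\label{threshold}
Assume \eqref{B} and let $X=\gamma Y$. Then $\cZ_n$ converges in distribution, locally uniformly on $(0,\infty)^2$, to $\Lambda z$, where $\Lambda$ is independent of $z$.
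\end{thm}

\begin{proof}
By Lemmas~\ref{tight} and~\ref{untruncate}, it suffices to find the finite-dimensional limits of $\sqrt n\bZ^X(m,y)$ for $m\asymp n$ and $y\asymp\sqrt n$. Let $G=\sum_v\bZ^X(N,v)$ and $G'=\E[G\mid X]$. Since $N=o(n)$, both $Y_0$ and the factor $\gamma^{|\tau|}$ up to time $N$ tend to $1$ in $L^1$. So $G'$ converges in law to $\Lambda$.

Let $\theta\ge1$. By Lemma~\ref{kernel}(i), $\E[\sqrt n\bZ^X(m,y)\mid X_i,\,i<N]\le CG'$. As $G'\to0$ in probability, so does $\sqrt n\bZ^X(m,y)$.

Let $\theta<1$, and put $k(d)=\E\bZ^\gamma(d,0)^2$. We have
\[
|p_\gamma-p_1|(d;0,0)\le|\gamma-1|\sum_{i<d}p_\gamma(i;0,0)p_1(d-i;0,0)\le C/\sqrt n .
\]
With Lemma~\ref{moments} this gives $k(d)=p_1(d;0,0)^2+O((dn)^{-1/2})$. Hence
\[
\Sigma:=\Var Y\sum_{1\le d\le Tn}k(d)\to\theta .
\]
Expand $\bZ^X(m,y)$ in the orthogonal terms $\bZ^\gamma[J]\prod_{i\in J}(Y_i-1)$. If $J$ has $l$ positive elements and $\max J\ge N$, then one of its gaps is at least $N/l$. After multiplication by $\sqrt n$, the terms with $\max J\ge N$ therefore have total second moment at most
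\[
C\sum_{l\ge1}l\,\Sigma^{l-1}\Var Y\,\log(eTnl/N)\to0 .
\]
So $\bZ^X(m,y)$ may be replaced by $\sum_v\bZ^X(N,v)\bZ^\gamma(N,v;m,y)$. By Lemmas~\ref{moments} and~\ref{fdd},
\[
\sqrt n\,\E|\bZ^\gamma(N,v;m,y)-\bZ^\gamma(N,1;m,y)|
\]
is bounded, and tends to zero uniformly for $v=O(\sqrt N)$. Thus $\bZ^X(m,y)$ may be replaced by $G\,\bZ^\gamma(N,1;m,y)$, whose two factors are independent.

The same expansion gives $\limsup\E G^2\le1/(1-\theta)$, while Fatou's lemma gives $\liminf\E G'^2\ge1/(1-\theta)$. Hence $\E(G-G')^2=\E G^2-\E G'^2\to0$, and $G$ converges in law to $\Lambda$. Lemma~\ref{fdd} completes the proof.
\end{proof}

\appendix
\section{Proofs for Section~\ref{estimates}}

Completing the square shows that, for fixed $q\ge2$ and all $i,j\ge1$,
\begin{equation}\label{conv}
\sum_v\g_i(x-v)^q\g_j(v-y)^q\le C\big(i^{-(q-1)/2}+j^{-(q-1)/2}\big)\g_{i+j}(x-y)^q .
\end{equation}
We also use the Burkholder--Rosenthal inequality \cite{Bur}: martingale differences $d_i$ satisfy
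\begin{equation}\label{BR}
\Big\|\sum_id_i\Big\|_{16}\le C\Big\|\sum_i\E[d_i^2\mid\mathcal F_{i-1}]\Big\|_8^{1/2}+C\Big(\sum_i\|d_i\|_{16}^{16}\Big)^{1/16}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{kernel}]
Parts (i) and (ii) are \cite[Lemmas 5.1 and 5.2]{Wu}, combined with monotonicity of $p_\gamma$ in $\gamma$. We use the second of these only for $y\ge1$. The case $y=0$ follows from $p_\gamma(m;x,0)=\frac12p_\gamma(m-1;x,1)$.

For (iii), Stirling's formula gives $p_1(m;0,y)\ge c/\sqrt m$. By (i) it follows that $\E_R^{0,0}[\,|\tau|\mid S_m=y]\le C\sqrt m$. Now apply Jensen's inequality to $\gamma^{|\tau|}$.

For (iv), let $P(k,u)$ be the kernel of simple random walk on $\mathbb Z$, so that $p_0(k;v,y)=P(k,y-v)-P(k,y+v)$. Fourier inversion gives
\[
|P(k,u+2)-P(k,u)|\le C/k,\qquad|P(k+2,u)-P(k,u)|\le Ck^{-3/2}.
\]
Also $P(k+1,u)$ is the average of $P(k,u\pm1)$. So if $k\wedge k'\ge d^2$, the left-hand side of (iv) is at most $Cd/k$. Take the geometric mean of this bound and the one from (i), with exponents $1/4$ and $3/4$, and enlarge $C_0$. If $k\wedge k'<d^2$, then $k,k'\le2d^2$ and (i) is enough.
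\end{proof}

\begin{proof}[Proof of Lemma~\ref{moments}]
Taylor expansion gives $\lambda_n=O(n^{-1/2})$ and $|\zeta|\le C(n^{-1/4}|\bar\omega|+n^{-1/2})$. By \eqref{B}, $\E\bar\omega^{16}=o(n^{10/4})$. Thus
\begin{equation}\label{zeta}
\E\zeta=0,\qquad|\zeta|\le C,\qquad n^{1/4}\zeta\to\beta\omega\ \text{in }L^2,\qquad\E\zeta^{16}=o(n^{-3/2}).
\end{equation}
Expanding the product of the weights gives
\begin{equation}\label{duhamel}
\bZ^\gamma(0,x;m,y)=\bW(0,x)p_\gamma(m;x,y)+\sum_{0<i<m}\sum_v\bZ^\gamma(0,x;i,v)\,\zeta(i,v)\,p_\gamma(m-i;v,y).
\end{equation}
The summands are martingale differences in lexicographic order. Let
\[
a_m=\sup_{x,y}\|\bZ^\gamma(0,x;m,y)\|_{16}/\g_m(x-y),
\]
which is finite. By \eqref{BR}, Minkowski's inequality and \eqref{conv},
\[
a_m\le C+C\Big(n^{-1/2}\sum_{0<i<m}\big(i^{-1/2}+(m-i)^{-1/2}\big)a_i^2\Big)^{1/2}+C\|\zeta\|_{16}\max_{i<m}a_i .
\]
For $L\ge1$, the quantity $a^*=\max_{m\le N}e^{-Lm/N}a_m$ therefore satisfies $a^*\le C+(CL^{-1/4}+o(1))a^*$. Taking $L$ large proves the first bound. The variance bound follows from \eqref{duhamel} and \eqref{conv}.

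The variance in the last statement is the expectation, over two independent paths ending at $y$, of $\varphi\varphi'((1+\E\zeta^2)^{K}-1)$. Here $K$ counts their meetings before time $\sigma\wedge\sigma'$. This is largest for $\varphi\equiv1$ and $\sigma\equiv m$, when it equals $\Var\bZ^1(0,x;m,y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{fdd}]
We follow \cite[Section 6]{Wu} and use \cite[Theorem 2.3]{CSZ1}. That theorem concerns multilinear polynomials in independent centred variables of unit variance with uniformly integrable squares. It gives their joint convergence to Wiener chaos series under two conditions: each rescaled kernel converges in $L^2$, and the terms of order above $l$ vanish in $L^2$ as $l\to\infty$, uniformly in $n$.

The weight at the starting point tends to $1$ and may be dropped. Iterating \eqref{duhamel} expands $\bZ^\gamma$ in the variables $\zeta/\|\zeta\|_2$, whose squares are uniformly integrable by \eqref{zeta}. Each lattice point occupies a cell of area $2n^{-3/2}$, and
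\[
2n^{-1/2}\|\zeta\|_2\sim\sqrt2\beta\,(2n^{-3/2})^{1/2}.
\]
By Lemma~\ref{kernel}(ii), the rescaled kernels converge almost everywhere to those in \eqref{chaos}. Lemma~\ref{kernel}(i) bounds them by products of Gaussians. Summing over space with \eqref{conv} leaves the product of the inverse square roots of the time gaps. Consequently, in each order, the configurations with a gap below $\eps n$ contribute $O(\sqrt\eps)$ to the squared norm, and the kernels converge in $L^2$. The same bound shows that the term of order $l$ has second moment at most $C^{l+1}/\Gamma((l+1)/2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tight}]
First consider the killed polymer $Q=\bZ^0(k,x;\cdot,\cdot)$, started at any $x\ge1$ whose distance from $[\sqrt n/T,T\sqrt n]$ is at least $\sqrt n/(2T)$. Shift time so that $k=0$. For $(m,y)\in\mathcal K$ with $m\geq1$,
\[
\g_m(x-y)\le Cn^{-1/2},\qquad m^{-1/8}\g_m(x-y)\le Cn^{-5/8}.
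\]
Subtract the identities \eqref{duhamel} at two points of $\mathcal K$ at parabolic distance at most $d$, and apply \eqref{BR} and Lemma~\ref{moments}. By Lemma~\ref{kernel}(iv), the first term of \eqref{duhamel} contributes at most $Cd^{1/4}n^{-5/8}$. By the same lemma and \eqref{conv}, the square of the first term of \eqref{BR} is at most
\[
Cn^{-1/2}d^{1/2}\sum_{0<i<m}(m-i)^{-1/4}\big(i^{-1/2}+(m-i)^{-1/2}\big)\,n^{-1}\le Cd^{1/2}n^{-5/4},
\]
plus the same expression with $m'$. By Lemma~\ref{kernel}(i) and \eqref{conv} with $q=16$, the second term of \eqref{BR} is at most $C\|\zeta\|_{16}n^{-1/2}$. Hence
\[
\E\big|\sqrt n\,(Q(m,y)-Q(m',y'))\big|^{16}\le C(d/\sqrt n)^4+o(n^{-3/2}).
\]

Now use dyadic chaining. A net of $\mathcal K$ with parabolic mesh $2^j\le\sqrt n$ has $O(n^{3/2}8^{-j})$ points. The largest increment of $\sqrt nQ$ between nearby points of this net and the next one thus has $L^{16}$ norm at most
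\[
C(2^j/\sqrt n)^{1/16}+o(1)\,8^{-j/16}.
\]
Summing over $j\ge0$ with $2^j\le C\delta\sqrt n$ gives the oscillation bound for $\sqrt nQ$. The bound on the maximum follows, since $Q$ vanishes on $\mathcal K$ at the initial time.

For general $X$, let $\ell=\lfloor\sqrt n/(2T)\rfloor$. Cut each path that visits $0$ at the first time it reaches $\ell$ after its last such visit. On $\mathcal K$ this gives
\[
\bZ^X(k,x;\cdot,\cdot)=\one\{x>0\}\bZ^0(k,x;\cdot,\cdot)+\sum_{i\le Tn}\nu_i\,\bZ^0(i,\ell;\cdot,\cdot).
\]
Here $\nu_i\ge0$ is the weight of the paths that complete a crossing from $0$ to $\ell$ at time $i$. It is independent of the factor that it multiplies. With $\gamma=\E X$, the gambler's ruin formula and Lemma~\ref{kernel}(i) give
\[
\E\sum_i\nu_i\le\frac\gamma\ell\sum_{0\le j\le Tn}p_\gamma(j;x,0)\le C .
\]
Both claims now follow from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{untruncate}]
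Part (iii) holds because $\E W'=1-o(n^{-3/2})$. For the other parts, let
\[
\Xi=\sum_{i\le Tn}\sum_{v\ge0}(1+v/\sqrt n)^{-3/2}\,n^{-1/4}|\omega(i,v)-\bar\omega(i,v)| .
\]
By \eqref{B}, $\E|\omega-\bar\omega|=o(n^{-5/4})$, so $\E\Xi\to0$. Choose $\eps_n\to0$ such that $\Pro(\Xi\le\eps_n)\to1$. We have $|e^u-1|\le\eps e^{|u|/\eps}$ for $0<\eps\le1$. So on the event $\{\Xi\le\eps_n\}$, every path satisfies
\[
\Big|\prod_iW(i,S_i)-\prod_i\bW(i,S_i)\Big|\le\eps_n\exp\big(\beta(1+\max S/\sqrt n)^{3/2}\big)\prod_i\bW(i,S_i).
\]
In case (ii) take $N=\lfloor Tn\rfloor$. Let $\bZ_l$ be the contribution to $\bZ^X$ of the paths that reach $\ell_l=\lceil l\sqrt N\rceil$. For a large constant $l_0$ we get
\[
|Z^X-\bZ^X|\le\eps_n\Big(C\bZ^X+\sum_{l\ge l_0}e^{Cl^{3/2}}\bZ_l\Big).
\]
Decomposing at the first visit to $\ell_l$ gives $\bZ_l=\sum_i\nu_i'\,\bZ^X(i,\ell_l;\cdot,\cdot)$, with independent factors in each term. By the Cauchy--Schwarz inequality, Lemma~\ref{kernel}(i) and the reflection principle,
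\[
\E\sum_i\nu_i'\le\E_R\big[(1\vee\E X)^{|\tau|};\ \max_{i\le N}S_i\ge\ell_l\big]\le Ce^{-cl^2}.
\]
In case (i), Lemma~\ref{kernel}(i) then gives $\sqrt N\,\E\bZ_l\le Ce^{-cl^2}$. In case (ii), Lemma~\ref{tight} gives $\sqrt n\,\E\max_{\mathcal K}\bZ_l\le Ce^{-cl^2}$. The series over $l$ converges, and both claims follow.
\end{proof}

\begin{thebibliography}{CSZ2}
\bibitem[AKQ]{AKQ} T. Alberts, K. Khanin and J. Quastel, The intermediate disorder regime for directed polymers in dimension $1+1$, \emph{Ann. Probab.} 42 (2014), 1212--1256.
\bibitem[BC]{BC} G. Barraquand and I. Corwin, Stationary measures for the log-gamma polymer and KPZ equation in half-space, \emph{Ann. Probab.} 51 (2023), 1830--1869.
\bibitem[Bir]{Bir} M. Birkner, A condition for weak disorder for directed polymers in random environment, \emph{Electron. Commun. Probab.} 9 (2004), 22--25.
\bibitem[Bur]{Bur} D. L. Burkholder, Distribution function inequalities for martingales, \emph{Ann. Probab.} 1 (1973), 19--42.
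\bibitem[CSZ1]{CSZ1} F. Caravenna, R. Sun and N. Zygouras, Polynomial chaos and scaling limits of disordered systems, \emph{J. Eur. Math. Soc.} 19 (2017), 1--65.
\bibitem[CSZ2]{CSZ2} F. Caravenna, R. Sun and N. Zygouras, Universality in marginally relevant disordered systems, \emph{Ann. Appl. Probab.} 27 (2017), 3050--3112.
\bibitem[Com]{Com} F. Comets, \emph{Directed Polymers in Random Environments}, Lecture Notes in Math. 2175, Springer, 2017.
\bibitem[CS]{CS} I. Corwin and H. Shen, Open ASEP in the weakly asymmetric regime, \emph{Comm. Pure Appl. Math.} 71 (2018), 2065--2128.
\bibitem[DZ]{DZ} P. S. Dey and N. Zygouras, High temperature limits for $(1+1)$-dimensional directed polymer with heavy-tailed disorder, \emph{Ann. Probab.} 44 (2016), 4006--4048.
\bibitem[GLT]{GLT} G. Giacomin, H. Lacoin and F. L. Toninelli, Marginal relevance of disorder for pinning models, \emph{Comm. Pure Appl. Math.} 63 (2010), 233--265.
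\bibitem[LS]{LS} H. Lacoin and J. Sohier, Disorder relevance without Harris criterion: the case of pinning model with $\gamma$-stable environment, \emph{Electron. J. Probab.} 22 (2017).
\bibitem[Par1]{Par1} S. Parekh, Positive random walks and an identity for half-space SPDEs, \emph{Electron. J. Probab.} 27 (2022), Paper No. 45.
\bibitem[Par2]{Par2} S. Parekh, The KPZ limit of ASEP with boundary, \emph{Comm. Math. Phys.} 365 (2019), 569--649.
\bibitem[WY]{WY} R. Wei and J. Yu, The critical disordered pinning measure, arXiv:2402.17642.
\bibitem[Wu]{Wu} X. Wu, Intermediate disorder regime for half-space directed polymers, \emph{J. Stat. Phys.} 181 (2020), 2372--2403; arXiv:1804.09815.
\end{thebibliography}

\end{document}
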